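\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\usepackage{cleveref}

\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SEQ}{\mathrm{SEQ}}
\newcommand{\LP}{\mathrm{LP}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Combinatorial Trading in the Random-Order Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider secretary problems in which the supply arrives online along with the demand.
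An intermediary meets $n$ agents in a random order.
Each agent brings a possibly empty set of items and has a valuation for bundles.
The agent leaves immediately, with a bundle made up of its own items and of items that earlier agents left behind.
The objective is the social welfare.
For a single item, the optimal competitive ratio against the best unrestricted allocation is known to be $(e^2+1)/(4e^2) \approx 1/3.52$.
We show that the optimal ratio is the same for arbitrarily many distinct items and XOS valuations, and that it is exactly $1/4$ if $n$ is unknown.
We then compare with an offline optimum that has to respect the arrival order.
For gross substitutes valuations, which include edge-weighted bipartite matching, we obtain a ratio of $1/2$ without knowledge of $n$, and we prove that no algorithm without this knowledge does better.
This ratio was previously known for a single item only.
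Its proof rests on an extension of the Kac--Spitzer formula for the maximum of a random walk to markets with gross substitutes.
\end{abstract}

\keywords{Secretary Problem, Random-Order Model, Online Trading, Combinatorial Auctions, Gross Substitutes}

\maketitle

\section{Introduction}

The secretary problem can be read as the problem of selling one item to one of $n$ buyers who show up in a random order and cannot be called back.
The optimal policy obtains a $1/e$-fraction of the highest value (Dynkin~\cite{Dynkin63}; Lindley~\cite{Lindley61}).
Kesselheim et al.~\cite{KesselheimRTV13} showed that selling many items is no harder than selling one: the ratio $1/e$ can still be achieved for edge-weighted bipartite matching and for combinatorial auctions with submodular buyers.
In all these problems, the items are on the shelf before the first buyer arrives.

We study the \emph{combinatorial trading problem}, in which the shelf is initially empty, as it is for a second-hand dealer or a food bank.
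There are $n$ agents.
Agent~$i$ owns a set $E_i$ of items and has a valuation $v_i$ for bundles of items, so it may be a seller, a buyer, or both.
The agents visit an intermediary in a random order.
When agent~$i$ arrives, the items in $E_i$ are added to the stock, and the intermediary irrevocably chooses a bundle $X_i$ from the stock with which the agent leaves.
In particular, an agent may keep some of its own items.
The intermediary maximizes the welfare $\sum_{i=1}^n v_i(X_i)$, to which items left in stock contribute nothing.
There are two natural benchmarks.
The \emph{strong} benchmark is the welfare of the best allocation of all items to all agents.
The \emph{weak} benchmark is the expected welfare of an intermediary who knows the future, but cannot hand out an item before it has arrived.
We call an algorithm \emph{strongly} or \emph{weakly $\alpha$-competitive} if its expected welfare is at least an $(\alpha-o(1))$-fraction of the respective benchmark on every instance.

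The case of a single item is known as the \emph{secretary problem variant trading}.
For this case, Chen et al.~\cite{ChenHWXY26} proved that the optimal strong competitive ratio is $(e^2+1)/(4e^2)$, and they gave a weakly $1/2$-competitive algorithm.
Koutsoupias and Lazos~\cite{KoutsoupiasL18} studied markets with identical items.
For distinct items, no competitive ratio has been established to our knowledge, not even when every agent buys or sells only one item.

\subsection{Our Contribution and Techniques}

We determine the optimal strong competitive ratio for XOS valuations, a class that contains all monotone submodular valuations.
It equals $(e^2+1)/(4e^2) \approx 1/3.52$, so that many items are again no harder than one.
Like the algorithm of Kesselheim et al.~\cite{KesselheimRTV13}, ours computes in every round an optimal allocation for the agents seen so far, and the current agent receives the part of its bundle that is in stock.
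With online supply, the bundle may also contain items that the agent has just brought.
These items are always available, and returning them too readily starves the later buyers.
We return them only with the probability that we can guarantee for any other item to be in stock.
The probability of being in stock then obeys a single recursion, no matter how an item is split between its owner and the other agents.

The recursion has the fixed point $1/2$.
Started there, the algorithm needs no sampling phase and does not have to know $n$.
This variant is strongly $1/4$-competitive.

Our second main result is that the same variant is weakly $1/2$-competitive for gross substitutes valuations.
The difficulty is that the algorithm looks at optimal allocations for unordered sets of agents, while the weak benchmark depends on the whole order.
Write $\SEQ(\pi)$ for the best welfare that respects the order $\pi$, and $\OPT(Q_\ell)$ for the unrestricted optimum of the first $\ell$ agents.
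We show that
\begin{equation}
    \label{eq:intro}
    \Exp\bigl[\SEQ(\pi)\bigr] \leq \sum_{\ell=1}^n \frac{1}{\ell}\, \Exp\bigl[\OPT(Q_\ell)\bigr].
\end{equation}
For identical items and buyers of unit value, \eqref{eq:intro} holds with equality and is the formula of Kac~\cite{Kac54} and Spitzer~\cite{Spitzer56} for the expected maximum of a random walk.
As in Spitzer's work, we average over the cyclic shifts of an order.
With distinct items, however, there are no partial sums to compare.
Instead, we unroll the cyclic order into a long periodic market and use that agents with gross substitutes valuations are themselves substitutes.

We further prove that the ratios $1/4$ and $1/2$ cannot be improved by any randomized algorithm that does not know $n$.
We do not determine the optimal weak ratio for known $n$, nor for XOS valuations, where \eqref{eq:intro} can fail.
Finally, we combine our analysis with the overpacking technique of Klimm and Knaack~\cite{KlimmK25} and obtain a strongly $1/8$-competitive algorithm for the generalized assignment problem in which the bins arrive online as well.
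\Cref{tab:results} lists all bounds.

\begin{table}
\centering
\small
\begin{tabular}{llll}
\toprule
\textbf{Model} & \textbf{Benchmark} & \textbf{Previous Results} & \textbf{Our Results} \\
\midrule
XOS & strong & $\frac{e^2+1}{4e^2}$, one item \cite{ChenHWXY26} & $\frac{e^2+1}{4e^2}$ [Thm.~\ref{theo:strong}]$^\star$ \\[4pt]
XOS, $n$ unknown & strong & -- & $1/4$ [Thm.~\ref{theo:strong}]$^\dagger$ \\[4pt]
Gross substitutes & weak & $1/2$, one item \cite{ChenHWXY26} & $1/2$ [Thm.~\ref{theo:weak}]$^\dagger$ \\[4pt]
Generalized assignment & strong & -- & $1/8$ [Thm.~\ref{theo:gap}] \\
\bottomrule
\multicolumn{4}{r}{\footnotesize $^\star$ optimal by \cite{ChenHWXY26} \quad $^\dagger$ optimal for unknown $n$ by Thm.~\ref{theo:upper}}
\end{tabular}
\caption{Competitive ratios when supply and demand arrive in a random order.\label{tab:results}}
\end{table}

\subsection{Related Work}

Gupta and Singla~\cite{GuptaS20} survey the random-order model.
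For edge-weighted bipartite matching with one side given in advance, Korula and P\'al~\cite{KorulaP09} obtained a ratio of $1/8$, and Kesselheim et al.~\cite{KesselheimRTV13} obtained the optimal ratio of $1/e$.
The latter analysis also covers XOS buyers, see~\cite{GuptaS20}.
It conditions on the set of agents seen so far and exposes their order backwards, and we use this idea throughout.
Kesselheim et al.~\cite{KesselheimRTV18} applied it to fractional relaxations of packing problems, among them the generalized assignment problem.
For that problem, Klimm and Knaack~\cite{KlimmK25} obtained a ratio of $(1-\ln 2)/2$ when the bins are known in advance.

Ezra et al.~\cite{EzraFGT22} considered matchings in graphs in which all vertices arrive in a random order, and proved that the optimal ratio is $5/12$.
In their model, every vertex may wait for a later partner, whereas our agents leave at once.
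Their analysis tracks the probability that a vertex is matched, conditioned on the set of arrived vertices.
Our \Cref{lemma:stock} is an invariant of the same kind.

Online intermediation was studied by Giannakopoulos et al.~\cite{GiannakopoulosKL17} for identical items and values drawn from known distributions.
Koutsoupias and Lazos~\cite{KoutsoupiasL18} considered adversarial values and a random order, for identical items and equally many buyers and sellers.
The result of Chen et al.~\cite{ChenHWXY26} for one item closed an earlier gap between $1/4.189$ and $1/3.258$.
They also showed that the optimal weak ratio lies between $1/1.83683$ and $1/1.76239$ if the seller has no value for the item.
Prophet inequalities for trading identical items are due to Correa et al.~\cite{CorreaCDHOS23} and Chen et al.~\cite{ChenHWY26}.
Cohen~\cite{Cohen26} studied posted prices for stationary markets in which sellers and XOS buyers arrive according to Poisson processes.

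\section{Preliminaries}
\label{sec:preliminaries}

The set of agents is $[n] = \{1,\dotsc,n\}$ with $n \geq 2$.
The endowments $E_1,\dotsc,E_n$ are finite, pairwise disjoint, and possibly empty.
For $Q \subseteq [n]$, we write $E(Q) = \bigcup_{i \in Q} E_i$.
Each valuation $v_i \colon 2^{E([n])} \to \R_{\geq 0}$ is monotone and satisfies $v_i(\emptyset) = 0$.
We let $\OPT(Q)$ be the maximum of $\sum_{i \in Q} v_i(X_i)$ over all pairwise disjoint bundles $X_i \subseteq E(Q)$, and we abbreviate $\OPT = \OPT([n])$.
A relaxation of this problem is the configuration linear program
\begin{align}
    \max \ & \sum_{i \in Q} \sum_{S \subseteq E(Q)} v_i(S)\, x_{i,S} \nonumber \\
    \text{s.t. } & \sum_{S \subseteq E(Q)} x_{i,S} = 1 && \text{for all } i \in Q, \tag{C1} \label{eq:agent} \\
    & \sum_{i \in Q} \ \sum_{S \subseteq E(Q) \colon j \in S} x_{i,S} \leq 1 && \text{for all } j \in E(Q), \tag{C2} \label{eq:item} \\
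    & x_{i,S} \geq 0 && \text{for all } i \in Q,\ S \subseteq E(Q). \tag{C3} \label{eq:nonneg}
\end{align}
We denote its value by $\LP(Q)$, so that $\LP(Q) \geq \OPT(Q)$, and we fix an optimal solution $x(Q)$ for every $Q$.
For a sequence $\sigma = (\sigma_1,\dotsc,\sigma_\ell)$ of distinct agents, let $\SEQ(\sigma)$ be the maximum of $\sum_{k=1}^\ell v_{\sigma_k}(X_{\sigma_k})$ over all pairwise disjoint bundles with $X_{\sigma_k} \subseteq E(\{\sigma_1,\dotsc,\sigma_k\})$ for all $k \in [\ell]$.
The empty sequence has value $0$.

The arrival order is a uniformly random permutation $\pi$ of $[n]$.
Agent $\pi(\ell)$ arrives in round~$\ell$, and $Q_\ell = \{\pi(1),\dotsc,\pi(\ell)\}$.
In round $\ell$, an algorithm knows the endowments of the agents in $Q_\ell$ and the valuations of all these agents for the subsets of $E(Q_\ell)$.
For matchings, this is the usual information under vertex arrivals, namely the weighted subgraph induced by the arrived vertices.
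As in~\cite{ChenHWXY26}, we disregard incentives and payments.
We write $\ALG$ for the welfare of an algorithm.
The algorithm is strongly or weakly $\alpha$-competitive if every instance satisfies
\[
    \Exp[\ALG] \geq (\alpha - o(1))\, \OPT
    \qquad \text{or} \qquad
    \Exp[\ALG] \geq (\alpha - o(1))\, \Exp[\SEQ(\pi)],
\]
respectively, where the $o(1)$-term depends on $n$ only.

An algorithm is \emph{horizon-free} if it is not told $n$.
Agents are anonymous, so their indices reveal nothing about $n$.
Our analysis needs that $x(Q)$ does not depend on the order in which the agents in $Q$ arrived.
To ensure this, an algorithm can give every arriving agent an independent uniform label from $[0,1]$ and sort the agents by label before it solves the linear program.
Conditioned on the label of each agent, $\pi$ is still uniform, and we treat the labels as fixed.

\subsection{XOS and Gross Substitutes Valuations}

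A valuation $v$ is \emph{XOS} if for every bundle~$S$ there are weights $w_j \geq 0$, $j \in S$, with
\begin{equation}
    \label{eq:xos}
    v(S) = \sum_{j \in S} w_j
    \qquad \text{and} \qquad
    v(S') \geq \sum_{j \in S'} w_j \quad \text{for all } S' \subseteq S.
\end{equation}
A bundle $S$ is \emph{demanded} at item prices $p$ if it maximizes $v(S) - \sum_{j \in S} p_j$.
A valuation is \emph{gross substitutes}~\cite{KelsoC82} if, whenever $S$ is demanded at $p$ and $p' \geq p$, some bundle demanded at $p'$ contains $\{j \in S \mid p'_j = p_j\}$.
Additive valuations have this property, and so do the unit-demand valuations $v(S) = \max_{j \in S} v(\{j\})$, which model edge-weighted bipartite matching.
The property is preserved when items are deleted and when worthless items are added.
Gross substitutes valuations are submodular, and monotone submodular valuations are XOS~\cite{LehmannLN06}.

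We need the following result of Ausubel and Milgrom~\cite{AusubelM02}.
Its unit-demand case goes back to Shapley~\cite{Shapley62}.

\begin{proposition}
    \label{pro:submodular}
    Fix a finite set of items and a finite set of agents with gross substitutes valuations.
    For a set $B$ of agents, let $f(B)$ be the maximum welfare of an allocation of the items to the agents in $B$.
    Then $f$ is submodular, that is,
    \[
        f(B \cup \{i\}) - f(B) \geq f(B' \cup \{i\}) - f(B')
        \qquad \text{for all } B \subseteq B' \text{ and } i \notin B'.
    \]
\end{proposition}

For gross substitutes valuations, we moreover have $\LP(Q) = \OPT(Q)$, see~\cite{BikhchandaniM97,KelsoC82}.

\section{Trading with XOS Valuations}
\label{sec:strong}

This section is concerned with the strong benchmark.
Chen et al.~\cite{ChenHWXY26} showed that no ratio above $(e^2+1)/(4e^2)$ is possible, even for one item whose owner has value $0$.
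We match their bound for all instances with XOS valuations.

\begin{theorem}
    \label{theo:strong}
    The combinatorial trading problem with XOS valuations admits a strongly $\alpha$-competitive randomized algorithm with $\alpha = \frac{e^2+1}{4e^2} \approx \frac{1}{3.52}$.
    It also admits a horizon-free randomized algorithm with $\Exp[\ALG] \geq \frac{1}{4}\, \OPT$.
\end{theorem}

\begin{algorithm}[t]
    \caption{\textsc{Trade}}
    \label{alg:trade}
    \begin{algorithmic}[1]
        \Require agents $\pi(1),\pi(2),\dotsc$, sample size $t \in \{0\} \cup \{2,3,\dotsc\}$
        \Ensure disjoint bundles $X_{\pi(\ell)} \subseteq E(Q_\ell)$
        \State $R_0 \gets \emptyset$
        \For{rounds $\ell = 1,2,\dotsc$}
            \State $i \gets \pi(\ell)$, \ $X_i \gets \emptyset$
            \If{$\ell > t$}
                \State draw a bundle $T_\ell$ with $\Prob[T_\ell = S] = x_{i,S}(Q_\ell)$
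                \State $X_i \gets T_\ell \cap R_{\ell-1}$ \Comment{items from the stock}
                \State with probability $a_{\ell-1}$, set $X_i \gets X_i \cup (T_\ell \cap E_i)$ \Comment{own items}
            \EndIf
            \State $R_\ell \gets (R_{\ell-1} \cup E_i) \setminus X_i$
        \EndFor
    \end{algorithmic}
\end{algorithm}

Both guarantees are achieved by \Cref{alg:trade}, with different values of the parameter~$t$.
The set $R_\ell$ is the stock after round $\ell$.
During the first $t$ rounds, the algorithm only collects items.
In each later round, it draws a tentative bundle $T_\ell$ for the current agent from the solution $x(Q_\ell)$.
Note that this solution refers to all items in $E(Q_\ell)$, including those that are already gone.
The agent receives the items of $T_\ell$ that are in stock.
It receives its own items in $T_\ell$ with probability $a_{\ell-1}$, where for $\ell \geq t$ we set
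\[
    a_\ell = \begin{cases}
        \dfrac{1}{2} & \text{if } t = 0, \\[8pt]
        \dfrac{1}{2} + \dfrac{t(t-1)}{2\ell(\ell-1)} & \text{if } t \geq 2.
    \end{cases}
\]
In both cases, these numbers lie in $[1/2,1]$ and satisfy
\begin{equation}
    \label{eq:recursion}
    \ell\, a_\ell = 1 + (\ell-2)\, a_{\ell-1} \qquad \text{for all } \ell > t.
\end{equation}
Every random choice of the algorithm uses fresh randomness.
The configuration linear program can be solved in polynomial time with demand queries~\cite{NisanS06}, so the algorithm is efficient when such queries are available.

We first show that every item is in stock with probability at least $a_\ell$, whichever set of agents has arrived.

\begin{lemma}
    \label{lemma:stock}
    Let $\ell \in \{t,\dotsc,n\}$, let $Q \subseteq [n]$ with $|Q| = \ell$, and let $j \in E(Q)$. Then
    \[
        \Prob[\, j \in R_\ell \mid Q_\ell = Q \,] \geq a_\ell.
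    \]
\end{lemma}

\begin{proof}
    We use induction on $\ell$.
    For $\ell = t$, no item has been handed out and the claim is clear.
    Let $\ell > t$, let $o \in Q$ be the owner of $j$, and put $y_i = \sum_{S \ni j} x_{i,S}(Q)$ for $i \in Q$.
    By \eqref{eq:item}, we have $\sum_{i \in Q} y_i \leq 1$.

    Condition on $Q_\ell = Q$ and $\pi(\ell) = i$.
    The agents of $Q \setminus \{i\}$ then arrive in a uniformly random order.
    Hence, the first $\ell-1$ rounds have the same distribution as under the condition $Q_{\ell-1} = Q \setminus \{i\}$.
    Since $x(Q)$ depends only on $Q$, the bundle $T_\ell$ is independent of these rounds, and it contains $j$ with probability $y_i$.

    If $i \neq o$, then $j \in R_\ell$ holds exactly if $j \in R_{\ell-1}$ and $j \notin T_\ell$.
    By induction, this has probability at least $a_{\ell-1}(1-y_i)$.
    If $i = o$, then $j \in R_\ell$ has probability $1 - a_{\ell-1}\, y_o$.
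    Each $i \in Q$ is last with probability $1/\ell$, and therefore
    \begin{align*}
        \Prob[\, j \in R_\ell \mid Q_\ell = Q \,]
        &\geq \frac{1}{\ell} \Bigl( 1 + (\ell-1)\, a_{\ell-1} - a_{\ell-1} \sum_{i \in Q} y_i \Bigr) \\
        &\geq \frac{1 + (\ell-2)\, a_{\ell-1}}{\ell} = a_\ell,
    \end{align*}
    where the last step is \eqref{eq:recursion}.
\end{proof}

For XOS valuations, bounds on the availability of single items suffice to bound the welfare.

\begin{lemma}
    \label{lemma:welfare}
    If all valuations are XOS, the welfare of \Cref{alg:trade} satisfies
    \[
        \Exp[\ALG] \geq \sum_{\ell=t+1}^n \frac{a_{\ell-1}}{\ell}\, \Exp\bigl[\LP(Q_\ell)\bigr].
    \]
\end{lemma}

\begin{proof}
    Fix a round $\ell > t$ and condition on $Q_\ell = Q$, $\pi(\ell) = i$, and $T_\ell = S$.
    An item $j \in S \cap E_i$ belongs to $X_i$ with probability $a_{\ell-1}$.
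    An item $j \in S \setminus E_i$ belongs to $X_i$ exactly if $j \in R_{\ell-1}$.
    As in the previous proof, the first $\ell-1$ rounds are distributed as under the condition $Q_{\ell-1} = Q \setminus \{i\}$, so this event has probability at least $a_{\ell-1}$ by \Cref{lemma:stock}.
    Let $w$ be the weights in \eqref{eq:xos} for $v_i$ and $S$.
    The conditional expectation of $v_i(X_i)$ is then at least $a_{\ell-1} \sum_{j \in S} w_j = a_{\ell-1}\, v_i(S)$.
    Averaging over $S$ and $i$ gives
    \[
        \Exp\bigl[ v_{\pi(\ell)}(X_{\pi(\ell)}) \bigm| Q_\ell = Q \bigr]
        \geq \frac{a_{\ell-1}}{\ell} \sum_{i \in Q} \sum_{S \subseteq E(Q)} v_i(S)\, x_{i,S}(Q)
        = \frac{a_{\ell-1}}{\ell}\, \LP(Q).
    \]
    It remains to average over $Q$ and to sum over the rounds.
\end{proof}

Next, we compare the value of a random submarket with the value of the whole market.

\begin{lemma}
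    \label{lemma:submarket}
    If all valuations are XOS, then $\Exp[\LP(Q_\ell)] \geq \frac{\ell(\ell-1)}{n(n-1)}\, \OPT$ for every $\ell \in [n]$.
\end{lemma}

\begin{proof}
    Let $(X^*_i)_{i \in [n]}$ be an optimal allocation, and let $w_{i,j}$, $j \in X^*_i$, be the weights in \eqref{eq:xos} for $v_i$ and $X_i^*$.
    Giving the bundle $X^*_i \cap E(Q_\ell)$ to each $i \in Q_\ell$ shows that
    \[
        \LP(Q_\ell) \geq \sum_{i \in Q_\ell} \ \sum_{j \in X^*_i \cap E(Q_\ell)} w_{i,j}.
    \]
    The term $w_{i,j}$ appears if $Q_\ell$ contains both $i$ and the owner of $j$.
    This has probability $\frac{\ell(\ell-1)}{n(n-1)}$ if the two agents are distinct, and probability $\frac{\ell}{n} \geq \frac{\ell(\ell-1)}{n(n-1)}$ otherwise.
    All weights together sum to $\OPT$.
\end{proof}

The theorem now follows from a suitable choice of the sample size.

\begin{proof}[Proof of \Cref{theo:strong}]
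    By \Cref{lemma:welfare,lemma:submarket}, we have
    \[
        \Exp[\ALG] \geq \frac{\OPT}{n(n-1)} \sum_{k=t}^{n-1} k\, a_k.
    \]
    For $t = 0$, the algorithm is horizon-free and the sum equals $n(n-1)/4$.
    This proves the second statement.

    For the first statement, we use $t = 0$ if $n \leq 5$, and $t = \lfloor n/e \rfloor \geq 2$ otherwise.
    In the latter case, $\sum_{k=t}^{n-1} \frac{1}{k-1} \geq \ln(n/t) \geq 1$, and thus
    \[
        \sum_{k=t}^{n-1} k\, a_k
        = \frac{n(n-1) - t(t-1)}{4} + \frac{t(t-1)}{2} \sum_{k=t}^{n-1} \frac{1}{k-1}
        \geq \frac{n(n-1) + t(t-1)}{4}.
    \]
    We conclude that
    \[
        \Exp[\ALG] \geq \biggl( \frac{1}{4} + \frac{t(t-1)}{4n(n-1)} \biggr) \OPT
        \geq \biggl( \frac{e^2+1}{4e^2} - O\Bigl(\frac{1}{n}\Bigr) \biggr) \OPT. \qedhere
    \]
\end{proof}

\section{Trading with Gross Substitutes Valuations}
\label{sec:weak}

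We turn to the weak benchmark, for which Chen et al.~\cite{ChenHWXY26} achieve a ratio of $1/2$ with one item.
The horizon-free variant of our algorithm achieves this ratio for any number of items.

\begin{theorem}
    \label{theo:weak}
    The combinatorial trading problem with gross substitutes valuations admits a horizon-free randomized algorithm with $\Exp[\ALG] \geq \frac{1}{2}\, \Exp[\SEQ(\pi)]$.
\end{theorem}

For a nonempty sequence $\sigma = (\sigma_1,\dotsc,\sigma_\ell)$ of distinct agents, let
\[
    \Delta(\sigma_1,\dotsc,\sigma_\ell) = \SEQ(\sigma_1,\dotsc,\sigma_\ell) - \SEQ(\sigma_1,\dotsc,\sigma_{\ell-1})
\]
be the contribution of the last agent to the order-respecting optimum.
Every agent of $\sigma$ is last in exactly one cyclic shift of $\sigma$.
These $\ell$ contributions come from $\ell$ different optimization problems, and several of them may use the same item.
Nevertheless, their sum is bounded by the value of a single allocation.
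For identical items and unit values, this is a consequence of the cycle lemma of Dvoretzky and Motzkin~\cite{DvoretzkyM47}.

\begin{lemma}
    \label{lemma:cycle}
    Let $\sigma_1,\dotsc,\sigma_\ell$ be distinct agents with gross substitutes valuations, let $Q = \{\sigma_1,\dotsc,\sigma_\ell\}$, and extend the sequence periodically by $\sigma_{r+\ell} = \sigma_r$. Then
    \[
        \sum_{r=1}^{\ell} \Delta(\sigma_{r+1},\dotsc,\sigma_{r+\ell}) \leq \LP(Q).
    \]
\end{lemma}

\begin{proof}
    Fix an integer $L \geq 2$.
    We build an auxiliary market with agents $1,\dotsc,L\ell$, where agent $r$ is a copy of $\sigma_r$.
    For every $r \in [L\ell]$, the market contains a new copy $F_r$ of the item set $E_{\sigma_r}$.
    The \emph{window} of agent $r$ is
    \[
        W_r = F_{\max\{1,\, r-\ell+1\}} \cup \dots \cup F_r.
    \]
    It contains at most one copy of each item in $E(Q)$.
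    The value of agent $r$ for a bundle $S$ is the value of $\sigma_r$ for the originals of the items in $S \cap W_r$.
    This valuation arises from $v_{\sigma_r}$ by deleting items, renaming items, and adding worthless items, so it is gross substitutes.
    For a set $B$ of agents, let $f(B)$ be the maximum welfare of an allocation of $F_1 \cup \dots \cup F_{L\ell}$ to $B$.

    Consider an optimal allocation to all $L\ell$ agents in which every bundle lies in the window of its agent.
    For $i \in Q$ and $S \subseteq E(Q)$, let $x_{i,S}$ be the fraction of the $L$ copies of $i$ whose bundle is a copy of $S$.
    Every item has $L$ copies and each copy is allocated at most once.
    Thus, $x$ satisfies \eqref{eq:agent}--\eqref{eq:nonneg}, and we obtain
    \begin{equation}
        \label{eq:fold}
        f([L\ell]) \leq L \cdot \LP(Q).
    \end{equation}

    We claim that every $r \in \{\ell+1,\dotsc,L\ell\}$ satisfies
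    \begin{equation}
        \label{eq:block}
        f([r]) - f([r-1]) \geq \Delta(\sigma_{r-\ell+1},\dotsc,\sigma_r).
    \end{equation}
    To see this, fix a number $K > f([L\ell])$.
    For every item $j \in F_1 \cup \dots \cup F_{r-\ell}$, introduce a further agent, the \emph{blocker} of $j$, who has value $K$ for the bundles containing $j$ and value $0$ for all other bundles.
    Let $D$ be the set of blockers.
    Their valuations are additive, so \Cref{pro:submodular} gives
    \begin{equation}
        \label{eq:substitutes}
        f([r]) - f([r-1]) \geq f([r] \cup D) - f([r-1] \cup D).
    \end{equation}
    In an optimal allocation to $[r] \cup D$ or to $[r-1] \cup D$, every blocker receives its item.
    Otherwise, moving the item to its blocker would gain $K$ and lose at most $f([L\ell])$.
    Once the blocked items are removed, the windows of the agents $1,\dotsc,r-\ell$ are empty.
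    The window of an agent $s$ with $r-\ell < s \leq r$ shrinks to $F_{r-\ell+1} \cup \dots \cup F_s$.
    These are precisely the copies of the items that $\sigma_s$ may receive in the sequence $(\sigma_{r-\ell+1},\dotsc,\sigma_r)$.
    Hence,
    \begin{align*}
        f([r] \cup D) &= K |D| + \SEQ(\sigma_{r-\ell+1},\dotsc,\sigma_r), \\
        f([r-1] \cup D) &= K |D| + \SEQ(\sigma_{r-\ell+1},\dotsc,\sigma_{r-1}),
    \end{align*}
    and \eqref{eq:block} follows from \eqref{eq:substitutes}.

    We sum \eqref{eq:block} over $r = \ell+1,\dotsc,L\ell$.
    The left-hand sides telescope, and every cyclic shift occurs $L-1$ times on the right.
    Together with \eqref{eq:fold}, this yields
    \[
        (L-1) \sum_{r=1}^{\ell} \Delta(\sigma_{r+1},\dotsc,\sigma_{r+\ell})
        \leq f([L\ell]) - f([\ell]) \leq L \cdot \LP(Q).
    \]
    Dividing by $L-1$ and letting $L \to \infty$ proves the lemma.
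\end{proof}

Averaging over the arrival order gives inequality \eqref{eq:intro} from the introduction.

\begin{lemma}
    \label{lemma:spitzer}
    If all valuations are gross substitutes, then
    \[
        \Exp\bigl[\SEQ(\pi)\bigr] \leq \sum_{\ell=1}^n \frac{1}{\ell}\, \Exp\bigl[\LP(Q_\ell)\bigr].
    \]
\end{lemma}

\begin{proof}
    Each of the $\ell$ cyclic shifts of $(\pi(1),\dotsc,\pi(\ell))$ has the same distribution as the sequence itself.
    Taking expectations in \Cref{lemma:cycle} therefore gives
    \[
        \ell \cdot \Exp\bigl[\Delta(\pi(1),\dotsc,\pi(\ell))\bigr] \leq \Exp\bigl[\LP(Q_\ell)\bigr].
    \]
    The claim follows since $\SEQ(\pi) = \sum_{\ell=1}^n \Delta(\pi(1),\dotsc,\pi(\ell))$.
\end{proof}

\begin{proof}[Proof of \Cref{theo:weak}]
    We run \Cref{alg:trade} with $t = 0$, so that $a_\ell = 1/2$ for all $\ell$.
    Gross substitutes valuations are XOS, and \Cref{lemma:welfare,lemma:spitzer} yield
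    \[
        \Exp[\ALG] \geq \frac{1}{2} \sum_{\ell=1}^n \frac{1}{\ell}\, \Exp\bigl[\LP(Q_\ell)\bigr] \geq \frac{1}{2}\, \Exp\bigl[\SEQ(\pi)\bigr]. \qedhere
    \]
\end{proof}

\Cref{lemma:spitzer} is tight.
Suppose that every agent is either a seller with one item and no value, or a buyer without items who has value $1$ for every nonempty bundle.
Let $b_\ell$ be the number of buyers in $Q_\ell$, and let $Z_\ell$ be $b_\ell$ minus the number of sellers in $Q_\ell$.
Then $\SEQ(\pi) = b_n - \max\{0,Z_1,\dotsc,Z_n\}$ and $\LP(Q_\ell) = b_\ell - \max\{0,Z_\ell\}$.
Equality in the lemma is thus the Kac--Spitzer formula~\cite{Kac54,Spitzer56}
\[
    \Exp\bigl[\max\{0,Z_1,\dotsc,Z_n\}\bigr] = \sum_{\ell=1}^n \frac{1}{\ell}\, \Exp\bigl[\max\{0,Z_\ell\}\bigr].
\]

The lemma does not extend to XOS valuations.
Take $n = 5$ and $E_i = \{j_i\}$, let $v_1 = v_2 = v_3 = 0$, and put
\[
    v_4(S) = \max\bigl\{ |S \cap \{j_4\}|,\, |S \cap \{j_1,j_2\}| \bigr\},
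    \quad
    v_5(S) = \max\bigl\{ |S \cap \{j_5\}|,\, |S \cap \{j_2,j_3\}| \bigr\}.
\]
Here, $\SEQ(\pi) = 3$ if agent $4$ arrives after agents $1$ and $2$ or agent $5$ arrives after agents $2$ and $3$, and $\SEQ(\pi) = 2$ otherwise.
The left-hand side of the lemma is therefore $2 + \frac{1}{3} + \frac{1}{3} - \frac{2}{15} = 2 + \frac{8}{15}$, whereas the right-hand side is $2 + \frac{1}{3} \cdot \frac{1}{5} + \frac{1}{4} \cdot \frac{4}{5} + \frac{1}{5} = 2 + \frac{7}{15}$.

We close this section by showing that both of our horizon-free guarantees are optimal.

\begin{theorem}
    \label{theo:upper}
    For every $\varepsilon > 0$, a horizon-free randomized algorithm can be neither strongly $(\frac{1}{4}+\varepsilon)$-competitive nor weakly $(\frac{1}{2}+\varepsilon)$-competitive.
    This holds even for instances with one item.
\end{theorem}

The proof combines two standard tools.
Ramsey's theorem reduces the problem to algorithms that only compare values, as in Moran et al.~\cite{MoranSM85} and Correa et al.~\cite{CorreaDFS22}.
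Such algorithms obey linear constraints in the style of Buchbinder et al.~\cite{BuchbinderJS14}.
We call an instance \emph{simple} if it has one item, the owner of the item (the seller) has value $0$, and the other agents (the buyers) have distinct positive values.
We allow an algorithm to see the value of a buyer even if the item has not arrived yet.

\begin{lemma}
    \label{lemma:ramsey}
    Fix a horizon-free algorithm, an integer $N \geq 2$, and $\delta \in (0,1)$.
    There are numbers $c_2,\dotsc,c_N \geq 0$ with
    \begin{equation}
        \label{eq:constraints}
        (\ell-1)\, c_\ell + \sum_{k=2}^{\ell-1} c_k \leq \ell-1 \qquad \text{for all } \ell \in \{2,\dotsc,N\}
    \end{equation}
    such that, for every $n \in \{2,\dotsc,N\}$, some simple instance with $n$ agents satisfies
    \[
        \Exp[\ALG] \leq (P_n + 2\delta)\, \OPT,
        \qquad \text{where } P_n = \frac{1}{n(n-1)} \sum_{\ell=2}^n (\ell-1)\, c_\ell.
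    \]
    For an algorithm that knows the number of agents, the same holds for $n = N$.
\end{lemma}

\begin{proof}
    A \emph{record pattern} of length $\ell \geq 2$ is an order of the seller and of $\ell-1$ buyers, identified by their relative ranks, in which the best buyer comes last.
    A record pattern~$\rho$ of length $\ell$ and a set $V$ of $\ell-1$ values together determine the input of the first $\ell$ rounds.
    Let $p(\rho,V)$ be the probability that, on this input, the algorithm gives the item to the agent of round $\ell$.
    For a horizon-free algorithm, this number does not depend on $n$.
    For any other algorithm, we fix $n = N$.

    For each $\ell \in \{2,\dotsc,N\}$, color every $(\ell-1)$-element subset $V$ of $\{\delta^{-z} \mid z \in \N\}$ with the vector of the integers $\lfloor p(\rho,V)/\delta \rfloor$, where $\rho$ ranges over the record patterns of length~$\ell$.
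    There are finitely many colors.
    Applying the infinite Ramsey theorem once for each $\ell$, we find an infinite set $Y$ of values and numbers $\bar p(\rho) \geq 0$ such that
    \[
        \bar p(\rho) \leq p(\rho,V) \leq \bar p(\rho) + \delta
    \]
    for all record patterns $\rho$ of length at most $N$ and all $V \subseteq Y$ of the matching size.
    Let $c_\ell$ be the average of $\bar p$ over the record patterns of length $\ell$.

    Let $\rho$ be a uniformly random record pattern of length $\ell$, and realize it with values from~$Y$.
    The item is handed out at most once.
    Thus, the values of $\bar p$ on those prefixes of $\rho$ that form record patterns, including $\rho$ itself, sum to at most $1$.
    For $2 \leq k < \ell$, the prefix of length $k$ forms a record pattern with probability $\frac{k-1}{\ell-1} \cdot \frac{1}{k-1} = \frac{1}{\ell-1}$, and in this case the pattern is uniformly distributed.
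    Taking expectations gives $c_\ell + \frac{1}{\ell-1} \sum_{k=2}^{\ell-1} c_k \leq 1$, which is \eqref{eq:constraints}.

    Finally, consider a simple instance with $n$ agents and values from $Y$.
    With probability $\frac{\ell-1}{n(n-1)}$, the best buyer arrives in round $\ell$ and after the seller.
    In this case, the first $\ell$ rounds form a uniformly random record pattern.
    Hence, the best buyer gets the item with probability at most $P_n + \delta$.
    Every other agent has value at most $\delta \cdot \OPT$.
\end{proof}

\begin{proof}[Proof of \Cref{theo:upper}]
    Let $N > n_0 \geq 2$ and $\delta \in (0,1)$, and apply \Cref{lemma:ramsey}.
    In the sum of all constraints \eqref{eq:constraints}, every $c_k$ has the coefficient $(k-1) + (N-k) = N-1$.
    This shows that $\sum_{k=2}^N c_k \leq N/2$.
    Since $\frac{1}{N-1} + \sum_{n=k}^{N-1} \frac{1}{n(n-1)} = \frac{1}{k-1}$, we get
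    \[
        N P_N + \sum_{n=2}^{N-1} P_n = \sum_{k=2}^N c_k \leq \frac{N}{2}.
    \]
    All $P_n$ are nonnegative, so some $n \in \{n_0,\dotsc,N\}$ satisfies $(2N - n_0)\, P_n \leq N/2$.
    For sufficiently large $N$, this implies $P_n \leq \frac{1}{4} + \delta$.

    In a simple instance, the seller precedes the best buyer with probability $1/2$, and thus $\Exp[\SEQ(\pi)] \geq \OPT/2$.
    We have found an instance with at least $n_0$ agents on which
    \[
        \Exp[\ALG] \leq \Bigl( \frac{1}{4} + 3\delta \Bigr) \OPT \leq \Bigl( \frac{1}{2} + 6\delta \Bigr) \Exp\bigl[\SEQ(\pi)\bigr].
    \]
    As $n_0$ and $\delta$ are arbitrary, the theorem follows.
\end{proof}

\Cref{lemma:ramsey} also implies the bound of Chen et al.~\cite{ChenHWXY26} for known $n$.
For completeness, we give the derivation in Appendix~\ref{app:upper}.

\section{The Generalized Assignment Problem with Online Bins}
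\label{sec:gap}

We finally consider supply in the form of knapsack capacity.
Each of the $n$ agents is now either a \emph{bin}, whose capacity we scale to $1$, or a \emph{job}.
Job $j$ has a value $v_{b,j} \geq 0$ and a size $s_{b,j} > 0$ for bin $b$, and these numbers are revealed once both have arrived.
An arriving job is either rejected or assigned to an earlier bin with enough remaining capacity.
We may assume that $s_{b,j} \leq 1$, since an oversized pair can be given size $1$ and value $0$ and be omitted from the output.
The strong benchmark $\OPT$ is the maximum value of a feasible assignment of jobs to bins, regardless of the order.

\begin{theorem}
    \label{theo:gap}
    If bins and jobs arrive in a random order and $n$ is known, the generalized assignment problem admits a randomized algorithm with $\Exp[\ALG] \geq \frac{1}{8}\, \OPT$.
\end{theorem}

In this section, $x(Q)$ denotes a fixed optimal fractional assignment of the jobs in $Q$ to the bins in $Q$, and $\LP(Q)$ denotes its value.
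Thus, $\sum_b x_{b,j}(Q) \leq 1$ for every job $j$ and $\sum_j s_{b,j}\, x_{b,j}(Q) \leq 1$ for every bin $b$.
Let $t = \lfloor n/2 \rfloor$.
Jobs in the first $t$ rounds are rejected.
A job $j$ in a round $\ell > t$ \emph{selects} at most one bin, namely bin $b$ with probability $x_{b,j}(Q_\ell)$.
Let $\Lambda_{b,\ell}$ be the total size of the jobs that select $b$ in the first $\ell$ rounds.
A job that selects $b$ in round $\ell$ is \emph{admissible} if $\Lambda_{b,\ell-1} \leq 1$.

The admissible jobs exceed the capacity of each bin by at most one job.
We restore feasibility as Klimm and Knaack~\cite{KlimmK25} do, with one fair coin tossed at the start.
On heads, an admissible job is assigned to its selected bin $b$ if $\Lambda_{b,\ell} \leq 1$.
On tails, it is assigned if $\Lambda_{b,\ell} > 1$, which happens at most once per bin.
Both assignments are feasible, and each admissible job is assigned with probability $1/2$.

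\begin{lemma}
    \label{lemma:load}
    Let $\ell \in \{t,\dotsc,n\}$, let $Q \subseteq [n]$ with $|Q| = \ell$, and let $b \in Q$ be a bin.
    Then $\Exp[\Lambda_{b,\ell} \mid Q_\ell = Q] \leq 1 - t/\ell$.
\end{lemma}

\begin{proof}
    For $\ell = t$, both sides are $0$.
    Let $\ell > t$ and condition on $Q_\ell = Q$.
    If $\pi(\ell) = b$, then $\Lambda_{b,\ell-1} = 0$.
    For each of the other $\ell-1$ choices of $\pi(\ell)$, induction bounds the expectation of $\Lambda_{b,\ell-1}$ by $1 - t/(\ell-1)$.
    The expected size added in round $\ell$ is $\frac{1}{\ell} \sum_j s_{b,j}\, x_{b,j}(Q) \leq \frac{1}{\ell}$.
    Altogether,
    \[
        \Exp[\Lambda_{b,\ell} \mid Q_\ell = Q] \leq \frac{\ell-1}{\ell} \Bigl( 1 - \frac{t}{\ell-1} \Bigr) + \frac{1}{\ell} = 1 - \frac{t}{\ell}. \qedhere
    \]
\end{proof}

\begin{proof}[Proof of \Cref{theo:gap}]
    Let $\ell > t$, and condition on $Q_\ell = Q$, on $\pi(\ell) = j$ for a job $j$, and on $j$ selecting bin $b$.
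    The first $\ell-1$ rounds are distributed as under the condition $Q_{\ell-1} = Q \setminus \{j\}$.
    By \Cref{lemma:load} and Markov's inequality, $j$ is admissible with probability at least $t/(\ell-1)$.
    The expected admissible value of round $\ell$ is therefore at least $\frac{t}{\ell-1} \cdot \frac{1}{\ell}\, \Exp[\LP(Q_\ell)]$.

    Each pair of a job and its bin in an optimal assignment lies in $Q_\ell$ with probability $\frac{\ell(\ell-1)}{n(n-1)}$, so $\Exp[\LP(Q_\ell)] \geq \frac{\ell(\ell-1)}{n(n-1)}\, \OPT$.
    Summing over the rounds and using $t(n-t) \geq n(n-1)/4$, we arrive at
    \[
        \Exp[\ALG] \geq \frac{1}{2} \cdot \frac{t(n-t)}{n(n-1)}\, \OPT \geq \frac{1}{8}\, \OPT. \qedhere
    \]
\end{proof}

\appendix

\section{The Upper Bound for a Known Number of Agents}
\label{app:upper}

We derive the result of Chen et al.~\cite{ChenHWXY26} that no algorithm has a strong competitive ratio above $(e^2+1)/(4e^2)$.
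Let $n \geq 6$ and apply \Cref{lemma:ramsey} with $N = n$.
For $\ell \in [n]$, put $d_\ell = \ell/2 - \sum_{k=2}^\ell c_k \leq \ell/2$.
Constraint \eqref{eq:constraints} is equivalent to $(\ell-1)\, d_\ell \geq (\ell-2)\, d_{\ell-1}$.
Hence, $0 \leq (\ell-1)\, d_\ell \leq (n-1)\, d_n$ for all $\ell \in [n]$.
Comparing the coefficients of the numbers $c_k$ shows that
\[
    n(n-1)\, P_n = \frac{n(n-1)}{4} - (n-1)\, d_n + \sum_{\ell=1}^{n-1} d_\ell.
\]
Let $s = \lceil n/e \rceil + 1$.
Then $\sum_{\ell=s+1}^{n-1} \frac{1}{\ell-1} \leq \ln\bigl(\frac{n}{s-1}\bigr) \leq 1$, and so $\sum_{\ell=s+1}^{n-1} d_\ell \leq (n-1)\, d_n$.
The terms $d_1,\dotsc,d_s$ sum to at most $s(s+1)/4$.
It follows that
\[
    P_n \leq \frac{1}{4} + \frac{s(s+1)}{4n(n-1)} = \frac{e^2+1}{4e^2} + O\Bigl(\frac{1}{n}\Bigr).
\]
Since $\delta$ in \Cref{lemma:ramsey} is arbitrary, the first ratio in \Cref{theo:strong} is optimal.

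\end{document}
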